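# Disturbance decoupling by dynamic output feedback with a stable regulator: well-posedness, fixed regulator poles and parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves the disturbance decoupling problem by dynamic output feedback, for nonstrictly proper systems, when the eigenvalues of the closed loop and those of the regulator are confined to two prescribed overlapping regions. The theorem of Padula and Ntogramatzidis corresponds to the case where the second region is the whole plane. Its well-posedness condition, which involves an unknown gain, turns out to be the instance at infinity of a dimension inequality on self bounded and self hidden subspaces. The finite instances of this inequality locate the poles that every decoupling regulator must have. The only further obstruction consists of one or two parity conditions, depending on the normal rank of the plant. We obtain necessary and sufficient conditions for decoupling with internal stability by a stable regulator, and the exact minimum number of unstable regulator poles. No invertibility, minimality or genericity assumption is made on the plant.

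## I. Introduction

The disturbance decoupling problem (DDP) has accompanied geometric control since [1], [2]. Its version with dynamic output feedback was solved in [3], and with internal stability in [4], [5]. Self bounded and self hidden subspaces later gave a solution that needs no eigenspaces, see [6]. A treatment by matrix equations is given in [7].

When all the feedthrough matrices are present, the loop may fail to be well posed. Stoorvogel and van der Woude [8] solved this case with stabilizability and detectability subspaces. Padula and Ntogramatzidis [9] solved it with self bounded and self hidden subspaces, and proved that well-posedness is independent of the stability requirement. In [10] they parameterized the gains $K$ in their well-posedness condition and extended the analysis of closed-loop fixed poles of [11].

These results leave the poles of the regulator itself unconstrained. Without decoupling, a stable stabilizing regulator exists exactly under the parity interlacing property of Youla, Bongiorno and Lu [12], and the least number of unstable regulator poles is known [13, Chpt. 5]. A decentralized counterpart is given in [14]. To the best of our knowledge, no such result is available under a disturbance decoupling constraint.

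In this paper we prove one theorem (Theorem 4) that extends both the main theorem of [9] and the parity interlacing theorem. Well-posedness is treated as the absence of a regulator pole at infinity, and infinity is then replaced by an arbitrary forbidden set. The elimination of $K$ (Theorem 2) is the elementary part of this program. The main step is an exact description of the pairs of closed-loop and regulator spectra that are compatible with decoupling, up to the multiplicity of one freely chosen real point (Theorem 3). It shows that decoupling can split the classical parity condition into two independent ones.

We borrow the change of variable of [15], the description of a system by subspaces indexed by the Riemann sphere [16], and the passage from determinants to parity by interpolation [12], [13]. Lemma 7 extends the results of [13, Chpt. 4] on the values of $\det(X+NQ)$ to matrices $Q$ with a prescribed zero block. The avoidance of a set of codimension two in Lemma 6 is a familiar device from strong approximation.

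**Notation.** Let $\mathbb F=\mathbb R(\lambda)$. Ranks of rational matrices are taken over $\mathbb F$. A real subspace and its extensions to $\mathbb C$ and $\mathbb F$ are denoted by the same symbol. We write $\doteq$ for equality up to a nonzero real factor. Zeros and eigenvalues are counted with multiplicity.

## II. Problem Statements

Let $\mathcal D$ be the time derivative or the unit shift. The plant and the regulator are

$$
\Sigma:\begin{cases}\mathcal Dx=Ax+Bu+Hw\\ y=Cx+D_yu+G_yw\\ z=Ex+D_zu+G_zw,\end{cases}
\qquad
\Sigma_C:\begin{cases}\mathcal Dx_c=A_cx_c+B_cy\\ u=C_cx_c+D_cy,\end{cases}
$$

with $x\in\mathbb R^n$, $u\in\mathbb R^m$, $y\in\mathbb R^p$, $w\in\mathcal W$ and $z\in\mathcal Z$. The order of $\Sigma_C$ is free. The loop is *well posed* if $I-D_yD_c$ is invertible, and $\widehat A$ then denotes its state matrix. Let $R$ be the transfer matrix of $\Sigma_C$, write that of $\Sigma$ as

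$$
P=\begin{bmatrix}P_{zw}&P_{zu}\\P_{yw}&P_{yu}\end{bmatrix},
$$

and set
$$k=\operatorname{rank}P_{yw},\qquad \rho=\operatorname{rank}P_{zu},\qquad \delta=\operatorname{rank}P-k-\rho .$$

**Assumption 1.** The sets $\mathbb C_g,\mathbb C_c\subseteq\mathbb C$ are symmetric about the real axis and contain a common real number $a$. One of them is open, and the other is open or equal to $\{a\}$.

**Problem 1 [DDP].** Find $\Sigma_C$ such that the loop is well posed and its transfer matrix from $w$ to $z$ is zero.

**Problem 2 [DDP with stability].** Solve Problem 1 with $\sigma(\widehat A)\subset\mathbb C_g$.

**Problem 3 [DDP with stability and regulator pole constraints].** Solve Problem 2 with $\sigma(A_c)\subset\mathbb C_c$.

We also determine $\nu^\star$, the least number of eigenvalues of $A_c$ outside $\mathbb C_c$ among all solutions of Problem 2.

The *stability region* is the open left half-plane in continuous time and the open unit disc in discrete time. If $\mathbb C_g$ is this region, the choice $\mathbb C_c=\mathbb C$ gives the problem of [9], while $\mathbb C_c=\mathbb C_g$ asks for a stable regulator. In discrete time, $\mathbb C_c=\{0\}$ asks for a finite impulse response regulator, and $\mathbb C_g=\{0\}$ for a deadbeat loop.

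## III. Geometric background

For a quadruple, $\mathcal V^\star$ is the largest output nulling subspace and $\mathcal S^\star$ is the smallest input containing subspace. The subspace $\mathcal R^\star=\mathcal V^\star\cap\mathcal S^\star$ is output nulling, and its friends assign the spectrum on it freely. Dually, $\mathcal Q^\star=\mathcal V^\star+\mathcal S^\star$ is input containing, and its friends assign the spectrum on the quotient freely [9], [17]. The following classical facts are proved in Appendix A.

**Lemma 1.** *For a quadruple $(A,B,C,D)$, consider the equations*
$$(A-\lambda I)x+Bu=v,\qquad Cx+Du=0 .$$

*(i) Over $\mathbb F$, if $v=0$, every solution has $x\in\mathcal R^\star$.*

*(ii) Over $\mathbb F$, if $v\in\mathcal Q^\star$, a solution exists.*

*(iii) For a fixed $\lambda\in\mathbb C$, if $v\in\mathcal R^\star$, a solution with $x\in\mathcal R^\star$ exists.*

*(iv) For a fixed $\lambda\in\mathbb C$, if $v\in\mathcal Q^\star$, every solution has $x\in\mathcal Q^\star$.*

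For the plant $\Sigma$ we write $\mathcal V^\star=\mathcal V^\star_{(A,B,E,D_z)}$, $\mathcal S^\star=\mathcal S^\star_{(A,H,C,G_y)}$, and
$$
\mathcal V_m=\mathcal R^\star_{(A,[B\ H],E,[D_z\ G_z])},\qquad
\mathcal S_M=\mathcal Q^\star_{\left(A,H,\left[\begin{smallmatrix}C\\E\end{smallmatrix}\right],\left[\begin{smallmatrix}G_y\\G_z\end{smallmatrix}\right]\right)} .
$$
The conditions of [9] are:

**(A)** $\operatorname{im}\begin{bmatrix}H\\G_z\end{bmatrix}\subseteq(\mathcal V^\star\oplus0_{\mathcal Z})+\operatorname{im}\begin{bmatrix}B\\D_z\end{bmatrix}$;

**(B)** $\ker[E\ \ G_z]\supseteq(\mathcal S^\star\oplus\mathcal W)\cap\ker[C\ \ G_y]$;

**(C)** $\mathcal S^\star\subseteq\mathcal V^\star$;

**(D)** $\mathcal V_m+\mathcal S_M$ is an internally stabilizable $(A,B,E,D_z)$-output nulling subspace;

**(E)** $\mathcal S_M$ is an externally detectable $(A,H,C,G_y)$-input containing subspace;

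**(F)** there is a real $K$ such that $I+KD_y$ is invertible and
$$\begin{bmatrix}A+BKC&H+BKG_y\\E+D_zKC&G_z+D_zKG_y\end{bmatrix}(\mathcal S^\star\oplus\mathcal W)\subseteq\mathcal V^\star\oplus0_{\mathcal Z}.$$

**Theorem 1** [9, Lem. 7, Cor. 2, Thm. 5]. *Problem 1 is solvable if and only if (A)–(C) and (F) hold. If $D_y=0$, then (A)–(C) imply (F). If $\mathbb C_g$ is the stability region, $(A,B)$ is stabilizable and $(C,A)$ is detectable, then Problem 2 is solvable if and only if (A)–(F) hold.*

We denote by $\Sigma_0$ the plant obtained by setting $D_y=0$. Conditions (A)–(E) are the same for $\Sigma$ and $\Sigma_0$.

## IV. Zero-output subspaces and well-posedness

Consider the subspaces of $\mathbb F^{p+m}$
$$
\mathcal G=\{(y,u): y=P_{yu}u\},\qquad
\mathcal L=\{(y,u):\exists w,\ \ y=P_{yw}w+P_{yu}u,\ \ 0=P_{zw}w+P_{zu}u\}.
$$
We first evaluate $\mathcal L$ at each point of the Riemann sphere. Let $\mathcal T$ be the space of all $(x,x',y,u)$ such that $x,x'\in\mathcal V_m+\mathcal S_M$ and, for some $w$,
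$$x'=Ax+Bu+Hw,\qquad y=Cx+D_yu+G_yw,\qquad 0=Ex+D_zu+G_zw .$$
For $\zeta\in\mathbb C$ and for $\zeta=\infty$, define the complex subspaces
$$
\begin{aligned}
\mathcal L_\zeta&=\{(y,u):\exists\,(x,x',y,u)\in\mathcal T,\ \ x'-\zeta x\in\mathcal S_M\},\\
\mathcal L_\infty&=\{(y,u):\exists\,(x,x',y,u)\in\mathcal T,\ \ x\in\mathcal S_M\}.
\end{aligned}
$$
Let $\mathcal Y_\zeta$ be the projection of $\mathcal L_\zeta$ on the $y$ component.

**Lemma 2.** *Let $L$ be a rational basis matrix of $\mathcal L$, and let $\zeta\in\mathbb C\cup\{\infty\}$. If $L(\zeta)$ is finite and has full column rank, then $\operatorname{im}L(\zeta)=\mathcal L_\zeta$.*

*Proof.* Let $\bar{\mathcal X}=(\mathcal V_m+\mathcal S_M)/\mathcal S_M$. Let $\bar{\mathcal T}$ be the image of $\mathcal T$ when $x$ and $x'$ are reduced modulo $\mathcal S_M$. Denote by $J$, $J'$ and $O$ the maps on $\bar{\mathcal T}$ that return the class of $x$, the class of $x'$ and the pair $(y,u)$. Then $\mathcal L_\zeta=O\ker(J'-\zeta J)$ and $\mathcal L_\infty=O\ker J$.

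The map $J$ is onto $\bar{\mathcal X}$, because $\mathcal V_m$ is output nulling for the inputs $(u,w)$. Each $J'-\zeta J$ is onto by Lemma 1(iii) applied to $\mathcal V_m$.

Moreover, $O$ is injective on all these kernels. Indeed, let an element of one of them have $y=0$ and $u=0$. Then $x\in\mathcal S_M$, by Lemma 1(iv) if $\zeta$ is finite and by definition otherwise. Since $\mathcal S_M$ is input containing, $x'\in\mathcal S_M$ as well. Hence $\mathcal L_\zeta$ has constant dimension and varies continuously on the sphere; near infinity, use $\zeta^{-1}J'-J$.

Over $\mathbb F$, Lemma 1(i) gives $\mathcal L\subseteq O\ker(J'-\lambda J)$. Conversely, let $v=x'-\lambda x\in\mathcal S_M$. By Lemma 1(ii) there are rational $x_1,w_1$ with
$$(A-\lambda I)x_1+Hw_1=v,\qquad Cx_1+G_yw_1=0,\qquad Ex_1+G_zw_1=0 .$$
Replacing $(x,w)$ by $(x-x_1,w-w_1)$ shows that $(y,u)\in\mathcal L$. Thus $\mathcal L=O\ker(J'-\lambda J)$. The claim therefore holds at all but finitely many points, and at the remaining ones by continuity. ∎

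From now on we use
$$\mu=\frac1{\lambda-a},\qquad \mathbb A=\mathbb R[\mu],\qquad \chi_M=\det\bigl(I-\mu(M-aI)\bigr)\in\mathbb A,$$
where $M$ is any real square matrix. A zero $\mu_0$ of an element of $\mathbb A$ is identified with the point $a+1/\mu_0$ of the $\lambda$-sphere. In particular, $\mu=0$ is the point at infinity. With this convention, $\chi_M(0)=1$ and the zeros of $\chi_M$ are the eigenvalues of $M$ other than $a$. Every element of $\mathbb A$ with value $1$ at $\mu=0$ equals $\chi_M$ for some $M$.

Assume (A)–(C). By Theorem 1, Problem 1 is solvable for $\Sigma_0$, so $P_{zw}=-P_{zu}\tilde RP_{yw}$ for some rational $\tilde R$. With $\eta=y-P_{yu}u$, we get
$$\mathcal L=\{(y,u):\ \eta\in\operatorname{im}P_{yw},\ \ P_{zu}(u-\tilde R\eta)=0\}.\tag{1}$$
Hence $\mathcal L\cap\mathcal G\subseteq\mathcal L\subseteq\mathcal L+\mathcal G$ have dimensions $m-\rho$, $k+m-\rho$ and $k+m$. Their intersections with $\mathbb A^{p+m}$ are direct summands, since $\mathbb A$ is a principal ideal domain. We can therefore choose a unimodular matrix over $\mathbb A$
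$$T=[T_1\ \ T_2\ \ T_3\ \ T_4],$$
with blocks of $k$, $p-k$, $\rho$ and $m-\rho$ columns, such that $T_4$, $[T_1\ T_4]$ and $[T_1\ T_3\ T_4]$ are bases of these three subspaces. Let $Y_i$ consist of the first $p$ rows of $T_i$.

Call $\Gamma=\left[\begin{smallmatrix}\Gamma_y\\ \Gamma_u\end{smallmatrix}\right]\in\mathbb A^{(p+m)\times p}$ *admissible* if its first $k$ columns lie in $\mathcal L$. Equivalently,
$$
\Gamma=T\begin{bmatrix}Z\\Q\end{bmatrix},\qquad
Z=\begin{bmatrix}Z_{11}&Z_{12}\\0&Z_{22}\end{bmatrix},\qquad
Q=\begin{bmatrix}0&Q_{12}\\Q_{21}&Q_{22}\end{bmatrix},\tag{2}
$$
with entries in $\mathbb A$. Here $Z_{11}$ is $k\times k$ and the zero block of $Q$ is $\rho\times k$. Define
$$\alpha(\Gamma)=\chi_A\det(\Gamma_y-P_{yu}\Gamma_u),\qquad\beta(\Gamma)=\det\Gamma_y .$$
Both lie in $\mathbb A$, because $\alpha(\Gamma)$ is the determinant of $\left[\begin{smallmatrix}I-\mu(A-aI)&\ \mu B\Gamma_u\\C&\ \Gamma_y-D_y\Gamma_u\end{smallmatrix}\right]$.

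**Lemma 3.** *Let (A)–(C) hold, and let $\varphi,\psi\in\mathbb A$ satisfy $\varphi(0)\psi(0)\neq0$. Problem 1 has a solution with $\chi_{\widehat A}\doteq\varphi$ and $\chi_{A_c}\doteq\psi$ if and only if some admissible $\Gamma$ has $\alpha(\Gamma)\doteq\varphi$ and $\beta(\Gamma)\doteq\psi$.*

*Proof.* We use two standard facts [13], [18], written in the variable $\mu$. First, a well-posed loop satisfies
$$\det(I-D_yD_c)\,\chi_{\widehat A}=\chi_A\,\chi_{A_c}\det(I-P_{yu}R).\tag{3}$$
Second, let $R=\Gamma_u\Gamma_y^{-1}$ be proper, with $\Gamma$ over $\mathbb A$, and let $A_0$ be the state matrix of a minimal realization. Then $\chi_{A_0}$ divides $\det\Gamma_y$, and $\chi_{A_0}\doteq\det\Gamma_y$ if the factorization is right coprime.

If $I-P_{yu}R$ is invertible, the graph $\mathcal G_R=\{(y,Ry)\}$ is a complement of $\mathcal G$. The closed-loop responses $(y,u)$ to rational disturbances then fill the $k$-dimensional space $\mathcal G_R\cap(\mathcal L+\mathcal G)$, and $z=P_{zu}(u-\tilde R\eta)$. By (1), the loop is decoupled if and only if
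$$\dim(\mathcal G_R\cap\mathcal L)\ge k.\tag{4}$$

**(Only if).** Take a right coprime factorization of $R$. By (4), unimodular column operations make $\Gamma$ admissible. Multiply one column by $\chi_{A_c}/\det\Gamma_y$ and apply (3).

**(If).** Since $\psi(0)\ne0$, the matrix $R=\Gamma_u\Gamma_y^{-1}$ is proper. Add disconnected modes to a minimal realization so that $\chi_{A_c}\doteq\psi$. The right-hand side of (3) is then a nonzero real multiple of $\varphi$, and its value at $\mu=0$ is $\det(I-D_yD_c)$. So the loop is well posed and $\chi_{\widehat A}\doteq\varphi$. Admissibility gives (4). ∎

The matrix $[I\ \ {-P_{yu}}]$ annihilates $T_4$, and it maps $\operatorname{im}T_3$ into the image of $\operatorname{im}T_1$. Consequently, in (2),
$$\alpha(\Gamma)=\gamma\det Z,\qquad\text{where}\quad\gamma=\alpha([T_1\ T_2]).\tag{5}$$
The substitution $y\mapsto y-D_yu$ carries $\mathcal G$, $\mathcal L$ and $T$ to the corresponding objects of $\Sigma_0$, and it preserves $\alpha$. Thus $\Sigma$ and $\Sigma_0$ have the same $\gamma$. Lemma 3 applied to $\Sigma_0$ gives $\gamma(0)\neq0$.

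Now regard the free entries of $Q$ as indeterminates, and define
$$f(Q)=\det\bigl([Y_1\ Y_2]+[Y_3\ Y_4]\,Q\bigr)\in\mathbb A[Q].$$
Let $g\in\mathbb A$ be the greatest common divisor of the coefficients of $f$, with $g=0$ if $f=0$. The matrix $QZ^{-1}$ has the same zero block as $Q$, and
$$\beta(\Gamma)=\det Z\cdot f(QZ^{-1}).\tag{6}$$

We shall use the following consequence of Gauss's lemma. Let $c,h\in\mathbb A$ and $d\in c+h\mathbb A[Q]$. If $\det Z\cdot d(QZ^{-1})$ is a polynomial over $\mathbb F$ in the free entries of $Z$ and $Q$, then
$$\det Z\cdot d(QZ^{-1})-c\det Z\in h\,\mathbb A[Z,Q].\tag{7}$$
Indeed, this inclusion holds after multiplication by a power of the primitive polynomial $\det Z$.

**Lemma 4.** *Let (A)–(C) hold. Then $g$ divides $\beta(\Gamma)$ for every admissible $\Gamma$. A point $\zeta\neq a$ of $\mathbb C\cup\{\infty\}$ is a zero of $g$ if and only if $\dim\mathcal Y_\zeta<k$.*

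*Proof.* The first claim follows from (6) and (7) with $c=0$ and $h=g$. By (6), $g$ vanishes at $\zeta$ if and only if $[Y_1\ Y_2]Z+[Y_3\ Y_4]Q$, evaluated at $\zeta$, is singular for all complex $Z,Q$ of the form (2). Since $T$ is invertible at $\zeta$, Lemma 2 shows that these are exactly the $p\times p$ matrices whose first $k$ columns lie in $\mathcal Y_\zeta$. They are all singular if and only if $\dim\mathcal Y_\zeta<k$. ∎

**Theorem 2.** *Problem 1 is solvable if and only if (A)–(C) hold and $\dim\mathcal Y_\infty\ge k$. Hence, under (A)–(C), this inequality is equivalent to (F).*

*Proof.* Necessity follows from Theorem 1 and Lemmas 3 and 4. Conversely, the inequality gives $g(0)\neq0$, so $f(Q)$ is nonzero at $\mu=0$ for some real $Q$. Take $Z=I$ and use $\gamma(0)\neq0$ in Lemma 3. ∎

**Example IV.1.** Let $y=w+P_0u$ and $z=u-w$, with scalar signals and a minimal realization. The only candidate regulator is $R=1/(1+P_0)$. For $P_0=-\lambda/(\lambda+1)$ we have $\mathcal Y_\infty=0$, and well-posedness fails. For $P_0=-2/(\lambda+1)$ we have $\mathcal Y_1=0$, and every solution has a regulator pole at $1$.

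## V. Determinants with a prescribed zero block

In this section, $Q=[q_{ij}]$ is a matrix of indeterminates with a zero block as in (2), and $M=\left[\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right]$ is a matrix over $\mathbb F$, partitioned like $Q^\top$. The sizes are arbitrary. A completely free $Q$ is allowed, in which case $M_{22}=M$.

**Lemma 5.** *Let $d=\det(I+MQ)$, and let $m_{ji}$ be a nonzero entry of $M$ in the block $M_{22}$. Let $\xi$ be column $j$ of $Q$, let $\theta$ be the remaining indeterminates, and write*
$$d=d_0(\theta)+\sum_{l\ge1}d_l(\theta)\,\xi_l.\tag{8}$$
*Then the $d_l$ with $l\ge1$ are not all zero and have no common nonconstant factor in $\mathbb F[\theta]$.*

*Proof.* We first show that $d$ is irreducible. Let $N=(I+MQ)^{-1}M$, and let $\partial_{rs}$ be the derivative with respect to a free entry $q_{rs}$. Then
$$\partial_{rs}d=d\,N_{sr},\qquad\partial_{rs}N_{s'r'}=-N_{s'r}N_{sr'} .$$
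Since $N_{ji}=m_{ji}$ at $Q=0$, the polynomial $d$ depends on $q_{ij}$. In particular, $d_i\ne0$.

Suppose $d=d'd''$ with both factors nonconstant. As $d$ has degree at most one in each indeterminate, the factors involve disjoint sets of indeterminates. Let $q_{ij}$ occur in $d'$ and $q_{i'j'}$ in $d''$. Then $N_{j'i'}=\partial_{i'j'}d''/d''$ is nonzero and independent of $q_{ij}$, so that $N_{j'i}N_{ji'}=0$. However, row $i$ and column $j$ of $Q$ are entirely free, and
$$\partial_{i'j}N_{j'i}=\partial_{ij'}N_{ji'}=-N_{ji}N_{j'i'}\neq0 .$$
Thus neither $N_{j'i}$ nor $N_{ji'}$ is zero, a contradiction.

Let $Q'$ be $Q$ with $\xi=0$, let $S=I+MQ'$, and let $\mathbf e_j$ be the $j$-th unit vector. Then $d_0=\det S$ and $[d_1\ d_2\ \cdots]=\mathbf e_j^\top\operatorname{adj}(S)M$. From $M(I+Q'M)=SM$ we obtain
$$[d_1\ d_2\ \cdots]\,(I+Q'M)=d_0\,\mathbf e_j^\top M .$$
By the $i$-th entry of this identity, a common factor of the $d_l$, $l\geq1$, divides $d_0$ and hence $d$. It does not involve $\xi$, so it is constant by irreducibility. ∎

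**Lemma 6.** *Let $d\in\mathbb A[\xi,\theta]$ have the form (8), have degree at most one in each indeterminate, and satisfy the conclusion of Lemma 5. Let $h$ be the greatest common divisor of the coefficients of its nonconstant monomials. Then $d$ takes every value in $d(0)+h\mathbb A$ at points with entries in $\mathbb A$.*

*Proof.* Subtract the desired value and divide by $h$. We may thus assume $h=1$ and look for a zero of $d$.

Let $\ell$ be the number of entries of $\theta$. For a prime $\pi$ of $\mathbb A$, let $v_\pi$ be its valuation, and put $o_\pi(\theta)=\min_{l\ge1}v_\pi(d_l(\theta))$. By Bézout's identity, it suffices to find $\theta\in\mathbb A^\ell$ such that
$$o_\pi(\theta)\le v_\pi(d_0(\theta))\quad\text{for every prime }\pi.\tag{9}$$
Let $\Pi$ be the finite set of monic primes that divide all coefficients of all $d_l$, $l\ge1$.

*Step 1: a local solution at each $\pi\in\Pi$.* Since $h=1$, some nonconstant monomial of $d$ has a coefficient not divisible by $\pi$. This monomial involves only $\theta$. Say it contains $\theta_1$, and write $d=\theta_1d'+d''$, where $d',d''$ do not involve $\theta_1$ and $d'\not\equiv0\pmod\pi$.

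Substitute $\theta_1=-d''/d'$ in the $d_l$, $l\ge1$. The resulting rational functions are not all zero. Otherwise, by Gauss's lemma, the irreducible factor of $d$ that involves $\theta_1$ would divide every $d_l$.

Now give real values to the indeterminates other than $\theta_1$, so that $d'$ is not divisible by $\pi$ and one of these rational functions is nonzero. Each requirement excludes only a proper real algebraic subset. We obtain a zero $(\xi^\pi,\theta^\pi)$ of $d$ whose entries have denominators prime to $\pi$, with $r_\pi:=o_\pi(\theta^\pi)<\infty$. By (8), $v_\pi(d_0(\theta^\pi))\ge r_\pi$.

*Step 2: patching.* Put $\omega=\prod_{\pi\in\Pi}\pi^{r_\pi+1}$. By the Chinese remainder theorem, there is $\theta^0\in\mathbb A^\ell$ with $\theta^0\equiv\theta^\pi\pmod{\pi^{r_\pi+1}}$ for all $\pi\in\Pi$. Every $\theta\equiv\theta^0\pmod\omega$ satisfies $o_\pi(\theta)=r_\pi\le v_\pi(d_0(\theta))$ for $\pi\in\Pi$.

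*Step 3: the other primes.* The greatest common divisor of the $d_l$, $l\ge1$, in $\mathbb R[\mu,\theta]$, and hence in $\mathbb C[\mu,\theta]$, is a product of powers of primes in $\Pi$. Their common zeros in $\{(\mu,\theta)\in\mathbb C^{1+\ell}:\omega(\mu)\neq0\}$ therefore form a set of dimension at most $\ell-1$, which is empty if $\ell=0$.

On this open set, $\theta=\theta^0(\mu)+\omega(\mu)\tau$ is an invertible change of coordinates. The projection of the common zeros on the $\tau$-space lies in a proper algebraic subset of $\mathbb C^\ell$. Choose a real $\tau$ outside it. Then $\theta=\theta^0+\omega\tau$ has $o_\pi(\theta)=0$ for all $\pi\notin\Pi$, and (9) holds. ∎

**Lemma 7.** *Let $d=\kappa\det(I+MQ)\in\mathbb A[Q]$, with $0\neq\kappa\in\mathbb F$ and $M_{22}\ne0$. Let $c=d(0)$, and define $h$ as in Lemma 6. If $\varphi,\psi\in\mathbb A$ satisfy $\varphi\neq0$ and $\psi\equiv c\varphi\pmod h$, then there are a diagonal $Z$ and a value of $Q$, both over $\mathbb A$, such that*
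$$\det Z=\varphi,\qquad\kappa\det(Z+MQ)=\psi .$$

*Proof.* For a nonsingular diagonal $Z$, let $d_Z(Q)=\kappa\det(Z+MQ)=\det Z\cdot d(QZ^{-1})$. A monomial of $d$ contains at most one indeterminate from each column of $Q$. In $d_Z$, its coefficient is multiplied by those diagonal entries of $Z$ whose columns are not represented in the monomial.

For each prime $\pi$ dividing $\varphi$, choose a nonconstant monomial whose coefficient has valuation $v_\pi(h)$. Assign the entire power of $\pi$ in $\varphi$ to the diagonal entry of a column represented in that monomial. After scaling one entry by a real constant, this gives $Z$ with $\det Z=\varphi$.

By construction, $d_Z(0)=c\varphi$, and the greatest common divisor of the other coefficients of $d_Z$ is still $h$. Finally, $d_Z=\kappa\varphi\det(I+Z^{-1}MQ)$, so Lemmas 5 and 6 apply. ∎

## VI. Assignable pairs of spectra

Throughout this section Problem 1 is solvable, so $f\neq0$. Adding $[T_3\ T_4]Q^0$ to $[T_1\ T_2]$, for a suitable real $Q^0$ of the form (2), we may assume that $X=[Y_1\ Y_2]$ is invertible over $\mathbb F$. This changes neither $\gamma$ nor $g$. With $M=X^{-1}[Y_3\ Y_4]$,
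$$f(Q)=\det X\,\det(I+MQ).$$

The columns of $[Y_1\ Y_4]$ span $[P_{yw}\ P_{yu}]\ker[P_{zw}\ P_{zu}]$, which has dimension $\operatorname{rank}P-\rho$. Since $X^{-1}[Y_1\ Y_4]=\left[\begin{smallmatrix}I&M_{12}\\0&M_{22}\end{smallmatrix}\right]$, we find
$$\operatorname{rank}M_{22}=\delta .$$
We distinguish two cases.

- If $\delta>0$, put $t=1$ and $f_1=f/g$.
- If $\delta=0$, then $I+MQ$ is block triangular. Put $t=2$. Let $f_1(Q_{21})$ and $f_2(Q_{12})$ be primitive polynomials over $\mathbb A$ proportional to $\det(I+M_{12}Q_{21})$ and $\det(I+M_{21}Q_{12})$, respectively. An empty determinant equals $1$.

In both cases $f\doteq g\prod_{i\le t}f_i$, by Gauss's lemma. Let $c_i\in\mathbb A$ be the constant term of $f_i$. Let $h_i$ be the greatest common divisor of its other coefficients, with $h_i=0$ if $f_i$ is constant. Since $f_i$ is primitive, $c_i$ and $h_i$ are coprime.

**Theorem 3.** *Let Problem 1 be solvable, and let $\varphi,\psi\in\mathbb A$ satisfy $\varphi(0)\psi(0)\neq0$. A solution with $\chi_{\widehat A}\doteq\varphi$ and $\chi_{A_c}\doteq\psi$ exists if and only if there are $\alpha_i,\beta_i\in\mathbb A$ such that*
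$$
\varphi\doteq\gamma\prod_{i\le t}\alpha_i,\qquad
\psi\doteq g\prod_{i\le t}\beta_i,\qquad
\beta_i\equiv c_i\alpha_i\pmod{h_i}.\tag{10}
$$

*Proof.* **(Only if).** Take $\Gamma$ from Lemma 3 and write it as in (2). If $t=1$, set $\alpha_1=\det Z$ and $\beta_1=\det Z\cdot f_1(QZ^{-1})$. If $t=2$, the off-diagonal blocks of $QZ^{-1}$ are $Q_{21}Z_{11}^{-1}$ and $Q_{12}Z_{22}^{-1}$, and we set
$$\alpha_i=\det Z_{ii},\qquad\beta_1=\alpha_1f_1(Q_{21}Z_{11}^{-1}),\qquad\beta_2=\alpha_2f_2(Q_{12}Z_{22}^{-1}).$$
The factorizations in (10) follow from (5) and (6). Each $\beta_i$ is a fixed scalar multiple of $\det(Z+MQ)$, $\det(Z_{11}+M_{12}Q_{21})$ or $\det(Z_{22}+M_{21}Q_{12})$. Hence (7) applies, and it gives both $\beta_i\in\mathbb A$ and the congruences.

**(If).** If $t=1$, apply Lemma 7 to $f_1$ and $(\alpha_1,\beta_1)$, and form $\Gamma$ by (2).

If $t=2$, take $Z_{12}=0$ and $Q_{22}=0$. For each $i$ with $h_i\neq0$, Lemma 7 applied to $f_i$, with a completely free matrix, provides $Z_{ii}$ and the corresponding block of $Q$. If $h_i=0$, then $c_i$ is a nonzero real number and $\beta_i\doteq\alpha_i$. In that case take $Z_{ii}=I$, set the corresponding block of $Q$ to zero, and multiply one column of the final $\Gamma$ by $\alpha_i$.

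In all cases $\Gamma$ is admissible, $\alpha(\Gamma)\doteq\varphi$ and $\beta(\Gamma)\doteq\psi$. Lemma 3 completes the proof. ∎

## VII. Solution of Problem 3

Let $\Omega$ be the set of real values of $\mu$ that correspond to points outside $\mathbb C_g\cup\mathbb C_c$. It contains $0$, and it is closed by Assumption 1.

When Problem 1 is solvable and $h_i\ne0$, let $s_i$ be the number of pairs of consecutive distinct real zeros $\mu'<\mu''$ of $h_i$ such that
$$[\mu',\mu'']\subseteq\Omega\qquad\text{and}\qquad c_i(\mu')\,c_i(\mu'')<0.\tag{11}$$
Put $s_i=0$ if $h_i=0$. Let $\nu_0$ be the number of zeros of $g$ outside $\mathbb C_c$.

**Theorem 4.** *Under Assumption 1, Problem 3 is solvable if and only if (A)–(C) hold and*

**(D′)** *every zero of $\gamma$ lies in $\mathbb C_g$;*

**(F′)** *$\dim\mathcal Y_\zeta\ge k$ for every $\zeta\in(\mathbb C\cup\{\infty\})\setminus\mathbb C_c$;*

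**(G)** *$s_1=0$ if $\delta>0$, and $s_1=s_2=0$ if $\delta=0$.*

*More precisely, Problem 2 is solvable if and only if (A)–(C) and (D′) hold and $\dim\mathcal Y_\infty\ge k$. In that case*
$$\nu^\star=\nu_0+\sum_{i\le t}s_i.\tag{12}$$

*Proof.* By Lemma 4, the first statement follows from the second.

**(Necessity and lower bound).** Consider a solution of Problem 2. Theorem 2 gives (A)–(C) and $\dim\mathcal Y_\infty\ge k$. Theorem 3 gives (10) with $\varphi=\chi_{\widehat A}$ and $\psi=\chi_{A_c}$. The zeros of $\gamma$ and of the $\alpha_i$ are therefore in $\mathbb C_g$, which proves (D′).

Let $\mu',\mu''$ be a pair counted by $s_i$. The polynomial $\alpha_i$ has no zero on $[\mu',\mu'']$, and $\beta_i=c_i\alpha_i$ at both endpoints. By (11), $\beta_i$ has a zero in $(\mu',\mu'')$, and this zero is outside $\mathbb C_c$. For a fixed $i$, these open intervals are disjoint. Hence $\chi_{A_c}\doteq g\prod_i\beta_i$ has at least $\nu_0+\sum_is_i$ zeros outside $\mathbb C_c$.

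**(Sufficiency and upper bound).** By Theorem 2, Problem 1 is solvable, and $\gamma(0)g(0)\ne0$. For each $i$ we construct $\alpha_i$ and $\beta_i$ such that:

- both are nonzero at $\mu=0$, and $\beta_i\equiv c_i\alpha_i\pmod{h_i}$;
- all zeros of $\alpha_i$ are in $\mathbb C_g$;
- exactly $s_i$ zeros of $\beta_i$ are outside $\mathbb C_c$.

If $h_i=0$, take $\alpha_i=1$ and $\beta_i=c_i$. Otherwise, start from $\alpha^0=\beta^0=1$, and consider each pair of consecutive real zeros $\mu'<\mu''$ of $h_i$ at which $c_i$ has opposite signs.

If $[\mu',\mu'']\subseteq\Omega$, choose a nonzero $\tau\in(\mu',\mu'')$ and multiply $\beta^0$ by $\mu-\tau$. If not, choose $\tau\in(\mu',\mu'')\setminus\Omega$, which is possible because $\Omega$ is closed. In this second case, multiply $\alpha^0$ by $\mu-\tau$ if $\tau$ corresponds to a point of $\mathbb C_g$. Otherwise $\tau$ corresponds to a point of $\mathbb C_c$, and we multiply $\beta^0$ by $\mu-\tau$.

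After these operations, $c_i\alpha^0/\beta^0$ defines an invertible class modulo $h_i$, with the same sign at all real zeros of $h_i$. Changing the sign of $\beta^0$ if needed, we make this sign positive.

Suppose $\mathbb C_c$ is open, and choose $r$ with $\{|\lambda-a|<1/r\}\subseteq\mathbb C_c$. By Lemma 8 in Appendix B, this class has a representative $e$ with no zeros in $|\mu|\le r$. All zeros of $e$ thus lie in $\mathbb C_c$, and we take $\alpha_i=\alpha^0$ and $\beta_i=e\beta^0$. If $\mathbb C_c$ is not open, then $\mathbb C_g$ is. We apply the same argument to $\mathbb C_g$ and the inverse class, and take $\alpha_i=e\alpha^0$ and $\beta_i=\beta^0$.

Theorem 3 now gives a solution of Problem 1 with $\chi_{\widehat A}\doteq\gamma\prod_i\alpha_i$ and $\chi_{A_c}\doteq g\prod_i\beta_i$. The only eigenvalues not recorded by these polynomials equal $a\in\mathbb C_g\cap\mathbb C_c$. By (D′), this regulator solves Problem 2, and it attains (12). ∎

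**Corollary 1.** *Let $\mathbb C_g$ be the stability region, let $(A,B)$ be stabilizable and let $(C,A)$ be detectable. Under Assumption 1, Problem 3 is solvable if and only if (A)–(E), (F′) and (G) hold.*

*Proof.* Under (A)–(C), Problem 1 is solvable for $\Sigma_0$. By Theorems 2 and 4, Problem 2 is solvable for $\Sigma_0$ if and only if (D′) holds. By Theorem 1, this happens if and only if (D) and (E) hold. None of these three conditions depends on $D_y$. ∎

**Remark 1.** For $\mathbb C_c=\mathbb C$ we have $\Omega=\{0\}$, so (G) is automatic and (F′) concerns only $\zeta=\infty$. Corollary 1 is then [9, Thm. 5] with $K$ eliminated. For $\mathbb C_c=\mathbb C_g$ it decides whether a stable regulator exists. The test still needs no eigenspaces: $T$, $\gamma$, $g$, $c_i$ and $h_i$ come from polynomial arithmetic and Euclid's algorithm, and the conditions are checked by Routh–Hurwitz or Schur–Cohn tests and Sturm sequences.

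**Remark 2.** Suppose $w$ and $z$ are absent and $P_{yu}\ne0$. Then $k=\rho=0$, $t=1$ and $g\doteq1$, and $T_4$ is a right coprime factorization of $P_{yu}$. The zeros of $h_1$ are the blocking zeros of $P_{yu}$ other than $a$, and $c_1=\gamma/\chi_A$ at these points. When both regions are the stability region, (G) is the parity interlacing property of [12], and (12) is the count in [13].

**Example VII.1.** Let both regions be the open left half-plane and $a=-1$, so that $\Omega=[0,1]$. Put
$$N_0=\mu(1-2\mu),\qquad D_0=1-3\mu,\qquad X_0=1-6\mu,$$
which satisfy $X_0D_0+9N_0=1$. With $P_0=N_0/D_0=\frac{\lambda-1}{(\lambda+1)(\lambda-2)}$ and $\varepsilon\in\mathbb R$, take a minimal realization of
$$y_1=P_0u_1+w,\qquad y_2=\varepsilon N_0u_1+P_0u_2,\qquad z=u_2 .$$
Here $k=\rho=1$, and we can choose
$$
T=\begin{bmatrix}X_0&0&0&N_0\\-9\varepsilon N_0&X_0&N_0&\varepsilon N_0D_0\\-9&0&0&D_0\\0&-9&D_0&0\end{bmatrix}.
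$$
This gives $\gamma=g=1$ and
$$f=(X_0+N_0q_{21})(X_0+N_0q_{12})+\varepsilon N_0q_{22}.$$
At the zeros $0$ and $1/2$ of $N_0$, the polynomial $X_0$ takes the values $1$ and $-2$.

If $\varepsilon\neq0$, then $\delta=1$, $h_1=N_0$ and $c_1=X_0^2$. Hence $\nu^\star=0$, and a stable regulator exists.

If $\varepsilon=0$, then $\delta=0$, $h_1=h_2=N_0$ and $c_1=c_2=X_0$. Hence $\nu^\star=2$. Yet Problem 2 is solvable, $R=0$ is a stable decoupling regulator, and $P_{yu}=P_0I$ has the parity interlacing property. Any two of decoupling, closed-loop stability and regulator stability can be achieved, but not all three. Thus the independence from closed-loop stability, proved in [9] for well-posedness, does not extend to the stability of the regulator.

## Concluding remarks

We have given necessary and sufficient conditions for disturbance decoupling with constraints on the spectra of both the closed loop and the regulator, together with the least number of regulator poles that must violate their constraint. Well-posedness and the fixed poles of the regulator are governed by one inequality on $\mathcal V_m$ and $\mathcal S_M$. All other unavoidable violations are accounted for by at most two parity conditions.

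The results do not bound the order of the regulator, since Theorem 3 does not control the multiplicity of $a$. Even without decoupling, the order of a stable stabilizing regulator cannot be bounded in terms of $n$ alone [19]. Disjoint regions are not covered either. The extreme case $\mathbb C_c=\emptyset$ contains static output feedback stabilization, which is NP-hard [20], [21].

## Appendix A: proof of Lemma 1

(i) Clear denominators and write $x=\sum_{i=0}^Nx_i\lambda^i$ and $u=\sum_{i=0}^Nu_i\lambda^i$, with $N$ so large that $x_N=0$. Then $Ax_i+Bu_i=x_{i-1}$ and $Cx_i+Du_i=0$, where $x_{-1}=0$. The span of the $x_i$ is output nulling, so it lies in $\mathcal V^\star$. Descending induction from $x_N=0$ gives $x_i\in\mathcal S^\star$.

(ii) The vectors $v$ for which a solution exists form an $\mathbb F$-subspace. It contains $\mathcal V^\star$: take $x=(A+BF-\lambda I)^{-1}v$ and $u=Fx$, for a friend $F$ of $\mathcal V^\star$. If it contains a real $x_0$ and $Cx_0+Du_0=0$, it also contains
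$$Ax_0+Bu_0=\bigl((A-\lambda I)x_0+Bu_0\bigr)+\lambda x_0 .$$
Its real vectors thus form an input containing subspace, which contains $\mathcal S^\star$.

(iii) Choose a friend $F$ of $\mathcal R^\star$ such that $A+BF-\lambda I$ is invertible on $\mathcal R^\star$. Solve for $x\in\mathcal R^\star$ and set $u=Fx$.

(iv) Choose a friend $G$ of $\mathcal Q^\star$ such that $A+GC-\lambda I$ is invertible on the quotient by $\mathcal Q^\star$. Since $(A+GC-\lambda I)x=v-(B+GD)u\in\mathcal Q^\star$, we get $x\in\mathcal Q^\star$. ∎

## Appendix B: interpolation

The following is the interpolation argument of [12], [13], in the form used above.

**Lemma 8.** *Let $0\neq h\in\mathbb A$ and $r>0$. An invertible class $v\in\mathbb A/(h)$ that is positive at the real zeros of $h$ has a representative with no zeros in $|\mu|\le r$.*

*Proof.* If $h$ is constant, take $1$. Otherwise $\mathbb A/(h)$ is a product of algebras of the form $\mathbb R[\tau]/(\tau^j)$ and $\mathbb C[\tau]/(\tau^j)$. In each factor, $v$ is a scalar admitting a logarithm times a unipotent element. Hence $v=\exp b$ in $\mathbb A/(h)$ for some $b\in\mathbb A$.

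Let $e_N=\sum_{j\le N}b^j/j!$. The representative $r_N$ of $v-e_N$ of degree less than $\deg h$ tends to zero. The polynomials $e_N+r_N$ represent $v$ and converge uniformly on $|\mu|\le r$ to $\exp b(\mu)$, which has no zeros. Any sufficiently large $N$ gives the claim. ∎
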